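\documentclass{amsproc}
\usepackage{amssymb}

\DeclareMathOperator{\modul}{mod}
\DeclareMathOperator{\cut}{cut}
\DeclareMathOperator{\tax}{tax}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{restated}{Theorem \ref{thm:main}}

\begin{document}

\title{Modularity of minor-free graphs by greedy merging}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Modularity, minor-free graph, greedy merging, degeneracy}

\begin{abstract}
We give a short, self-contained proof of the theorem of Laso\'n and Sulkowska that graphs with $m$ edges, a fixed excluded minor and maximum degree $o(m)$ have modularity $1-o(1)$. It uses neither eigenvalues nor separator theorems.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Modularity}

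Modularity, due to Newman and Girvan \cite{NeGi04}, measures how well a graph splits into communities. A partition of the vertices scores highly when few edges run between its parts and no part holds a large share of the total degree.

All graphs in this note, including minors, are finite and simple and have at least one vertex. Let $G=(V,E)$ be a graph with $m\geq 1$ edges and maximum degree $\Delta(G)$. The \emph{weight} of a set $A\subseteq V$ is $w(A)=\frac{1}{2m}\sum_{v\in A}\deg(v)$, so $w(V)=1$. For disjoint $A,B\subseteq V$, let $e(A,B)$ be the number of edges between $A$ and $B$.

\begin{definition}[Modularity, \cite{NeGi04}]
For a partition $\mathcal{A}$ of $V$, let $\cut(\mathcal{A})$ be the fraction of the edges of $G$ that join different parts, and let $\tax(\mathcal{A})=\sum_{A\in\mathcal{A}}w(A)^2$. The modularity of $G$ is
\[
\modul(G)=\max_{\mathcal{A}}\bigl(1-\cut(\mathcal{A})-\tax(\mathcal{A})\bigr).
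\]
\end{definition}

The numbers $1-\cut(\mathcal{A})$ and $\tax(\mathcal{A})$ are known as the \emph{edge contribution} and the \emph{degree tax} of $\mathcal{A}$.

\subsection{Related work}

The following notion goes back to de Montgolfier, Soto and Viennot.

\begin{definition}[Maximally modular class, \cite{MoSoVi11}]
A class $\mathcal{C}$ is maximally modular if, for each $\varepsilon>0$, all graphs in $\mathcal{C}$ with sufficiently many edges have modularity greater than $1-\varepsilon$.
\end{definition}

Every partition has degree tax at least $(\Delta(G)/2m)^2$, so such a class must satisfy $\Delta(G)=o(m)$. McDiarmid and Skerman \cite{DiSk18} showed in 2018 that this condition is sufficient when the treewidth is bounded. In 2021 Laso\'n and Sulkowska \cite{LaSu21} showed that it is sufficient whenever a fixed minor is excluded. They split the graph recursively along sparse cuts, which they obtain from Cheeger's inequality, Mader's bound on the density of minor-free graphs \cite{Ma67}, and an eigenvalue bound of Biswal, Lee and Rao \cite{BiLeRa10}. The last of these rests on multicommodity flows and metric embeddings.

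Later work offers other ways to carry out this plan. Louf, McDiarmid and Skerman \cite{LoDiSk24} sharpened the recursive step, and proved that modularity is close to $1$ exactly when no large subgraph is an expander. The sparse cuts can be taken from the edge separator theorem of Joret, Lochet and Seweryn \cite{JoLoSe23}, whose combinatorial proof adapts the induction on clique minors of Alon, Seymour and Thomas \cite{AlSeTh90}. They can also be taken from the eigenvalue bounds of Kolbe and Spalding-Jamieson \cite{KoSp26}. Each of these routes needs a separator theorem or an eigenvalue bound for minor-free graphs, and most of its difficulty lies there.

\subsection{Our results}

We give a new proof of the following theorem.

\begin{theorem}[Laso\'n and Sulkowska, \cite{LaSu21}]\label{thm:main}
If the graphs of a class exclude a fixed minor and have maximum degree $o(m)$, where $m$ is the number of edges, then the class is maximally modular.
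\end{theorem}

We start from single vertices and merge two parts whenever the \emph{relative} increase of the degree tax is less than $K$ times the gain in edge contribution, for a large constant $K$. The total gain is at most $1$, so the tax grows by a factor of at most $\exp(K)$. When no merge is possible, a direct count shows that few edges join different parts. The only fact about minors that we need is Mader's bound, which is also an ingredient of \cite{LaSu21}, and we include its short proof.

Two earlier ideas lie behind the argument. Greedy merging is a heuristic of Newman \cite{Ne04}, and our rule amounts to giving it a resolution parameter \cite{ReBo06} inversely proportional to the current tax. Contracting connected parts and using the sparsity of the resulting minor is the clustering method of Czygrinow, Ha\'n\'ckowiak and Wawrzyniak \cite{CzHaWa08}, who contract stars in rounds. Their method underlies the partition oracles of \cite{HaKeNgOn09,LeRo15}, which work with bounded degree and break up oversized parts by a separator theorem. Our contribution is the merging rule and its analysis, which control the tax and the cut together.

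\section{Proof}

We first recall Mader's bound with its standard proof. The value of the constant is unimportant here.

\begin{theorem}[Mader, \cite{Ma67}]\label{thm:mader}
For every integer $h\geq 1$, a graph of average degree at least $2^h$ has a $K_h$ minor.
\end{theorem}

\begin{proof}
We use induction on $h$, the case $h=1$ being trivial. Among the minors $F$ of the graph with $|E(F)|\geq 2^{h-1}|V(F)|$, choose one with the fewest vertices, and let $v$ be a non-isolated vertex of $F$. By minimality, contracting any edge $uv$ of $F$ loses more than $2^{h-1}$ edges, so $u$ and $v$ have at least $2^{h-1}$ common neighbours. Thus the neighbours of $v$ induce a graph of minimum degree at least $2^{h-1}$. This graph has a $K_{h-1}$ minor, and adding $v$ gives a $K_h$ minor.
\end{proof}

\begin{proposition}\label{prop:merge}
Let $d\geq 1$ and $\varepsilon>0$. Let $G$ be a graph with $m\geq 1$ edges such that every minor of $G$ has a vertex of degree at most $d$. Then $V(G)$ has a partition $\mathcal{A}$ into connected parts with
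\[
\tax(\mathcal{A})\leq \exp(d/\varepsilon^2)\,\frac{\Delta(G)}{2m}
\qquad\text{and}\qquad
\cut(\mathcal{A})\leq 4\varepsilon .
\]
\end{proposition}

\begin{proof}
Put $K=d/\varepsilon^2$ and start with the partition into single vertices. Let $t>0$ denote the tax of the current partition. As long as there are distinct parts $A,B$ with
\begin{equation}\label{eq:rule}
\frac{2w(A)w(B)}{t}<K\,\frac{e(A,B)}{m},
\end{equation}
replace one such pair by $A\cup B$ and update $t$. Each merge reduces the number of parts, so the process stops at some partition $\mathcal{A}$. Its parts are connected, because \eqref{eq:rule} forces $e(A,B)>0$.

\smallskip
\emph{The tax.} Initially $t=\sum_{v}w(\{v\})^2\leq\Delta(G)/(2m)$. By \eqref{eq:rule}, merging $A$ and $B$ multiplies $t$ by
\[
1+\frac{2w(A)w(B)}{t}\leq\exp\Bigl(K\,\frac{e(A,B)}{m}\Bigr).
\]
An edge is counted in $e(A,B)$ for at most one merge, since afterwards it lies inside a part. Hence the product of all these factors is at most $\exp(K)$, as required.

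\smallskip
\emph{The cut.} Now let $t=\tax(\mathcal{A})$. Call a part $B\in\mathcal{A}$ \emph{heavy} if $w(B)>t/\varepsilon$, and \emph{light} otherwise. Since
\[
\sum_{B\text{ heavy}}w(B)\leq\frac{\varepsilon}{t}\sum_{B\in\mathcal{A}}w(B)^2=\varepsilon,
\]
at most $2\varepsilon m$ edges have an end in a heavy part.

If $A$ and $B$ are distinct light parts, then the failure of \eqref{eq:rule} gives
\begin{equation}\label{eq:light}
e(A,B)\leq\frac{2m\,w(A)}{K}\cdot\frac{w(B)}{t}\leq\frac{2m\,w(A)}{K\varepsilon}=\frac{2\varepsilon m}{d}\,w(A).
\end{equation}
Deleting the heavy parts and contracting each light part, if there are any, gives a minor of $G$. By repeatedly removing a vertex of degree at most $d$ from this minor, we order the light parts so that each is adjacent to at most $d$ later ones. By \eqref{eq:light}, a light part $A$ then sends at most $2\varepsilon m\,w(A)$ edges to later light parts. Summing over $A$, at most $2\varepsilon m$ edges join distinct light parts. Altogether $\cut(\mathcal{A})\leq 4\varepsilon$.
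\end{proof}

\begin{remark}
Every part of $\mathcal{A}$ has weight at most $\sqrt{\tax(\mathcal{A})}$, so Proposition \ref{prop:merge} also yields the sublinear weighted edge separators of \cite{LaSu21}.

Theorem \ref{thm:main} asserts no rate of convergence, and the rate obtained here is weaker than the known ones. Taking $\varepsilon^2=2d/\ln(2m/\Delta(G))$ gives
\[
1-\modul(G)=O\Bigl(\sqrt{d/\ln(2m/\Delta(G))}\Bigr),
\]
whereas the methods of \cite{LaSu21,JoLoSe23} give a positive power of $\Delta(G)/m$.
\end{remark}

\begin{restated}
Let $H$ be a graph and let $\mathcal{C}$ be a class of $H$-minor-free graphs. Suppose that for each $\delta>0$ there is $m_\delta\geq 1$ such that every $G\in\mathcal{C}$ with $m\geq m_\delta$ edges has $\Delta(G)\leq\delta m$. Then for each $\varepsilon>0$ there is $M_\varepsilon$ such that every $G\in\mathcal{C}$ with at least $M_\varepsilon$ edges has $\modul(G)>1-\varepsilon$.
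\end{restated}

\begin{proof}
Put $h=|V(H)|$, $d=2^h$, $\delta=\frac{\varepsilon}{2}\exp(-64d/\varepsilon^2)$ and $M_\varepsilon=m_\delta$. Let $G\in\mathcal{C}$ have $m\geq M_\varepsilon$ edges. Every minor of $G$ is $K_h$-minor-free, so by Theorem \ref{thm:mader} it has a vertex of degree at most $d$. Proposition \ref{prop:merge}, with $\varepsilon/8$ in place of $\varepsilon$, gives
\[
\modul(G)\geq 1-\frac{\varepsilon}{2}-\exp(64d/\varepsilon^2)\,\frac{\delta}{2}=1-\frac{3\varepsilon}{4}>1-\varepsilon.\qedhere
\]
\end{proof}

\end{document}
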